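\documentclass[10pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{A short proof of energy quantization for a polyharmonic equation with critical exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\partial}

\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\maketitle

\begin{abstract}
Let $u_k$ be positive solutions of the Dirichlet problem for
$(-\Delta)^m u_k=\lambda_k u_k e^{mu_k^2}$ in a bounded smooth domain of $\R{2m}$, with
$0<\lambda_k\to 0$. Martinazzi and Struwe showed that a finite limit of the energies
$\int|\nabla^m u_k|^2dx$ must be an integer multiple of $(2m-1)!\vol(S^{2m})$. We deduce their
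theorem from Green's representation formula, the Hardy--Littlewood maximal inequality and a local
Pohozaev identity. The proof needs no blow-up limits, no classification of entire solutions and
no neck analysis.
\end{abstract}

\section{Introduction}

Let $m\ge 1$, let $\Omega\subset\R{2m}$ be a bounded domain with smooth boundary, and let
$u_k\in C^\infty(\overline\Omega)$, $k\in\N$, solve
\begin{equation}\label{eq}
(-\Delta)^m u_k=\lambda_k u_k e^{mu_k^2},\quad u_k>0\quad\text{in }\Omega,
\end{equation}
\begin{equation}\label{bc}
u_k=\de_\nu u_k=\ldots=\de_\nu^{m-1}u_k=0\quad\text{on }\de\Omega,
\end{equation}
for numbers $0<\lambda_k\to 0$. We are interested in the possible values of
\begin{equation}\label{energy}
\Lambda:=\lim_{k\to\infty}\int_\Omega|\nabla^m u_k|^2dx
=\lim_{k\to\infty}\lambda_k\int_\Omega u_k^2e^{mu_k^2}dx.
\end{equation}
Write $\Lambda_1:=(2m-1)!\vol(S^{2m})$ for the total $Q$-curvature of the round sphere. This note
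gives a new and much shorter proof of the main result of Martinazzi and Struwe \cite{MS}.

\begin{trm}\label{main}
Let $(u_k)$ satisfy \eqref{eq}, \eqref{bc} with $0<\lambda_k\to 0$, and suppose that the limit
\eqref{energy} exists, with $0<\Lambda<\infty$. Then $\Lambda=I^*\Lambda_1$ for a positive
integer $I^*$.
\end{trm}

The case $m=1$ is due to Druet \cite{dru}, and Struwe \cite{str} treated $m=2$ with Navier
boundary conditions. More is now known for $m=1$: Malchiodi and Martinazzi \cite{MM} showed that
$I^*=1$ on the disk, and Druet and Thizy \cite{DT} proved, by a finer blow-up analysis, that on
any domain the concentration points are simple and interior.

For general $m$ the only proof known to us is that of \cite{MS}, which builds on \cite{dru},
\cite{str} and \cite{LRS}. It starts from the bubbles found by Martinazzi \cite{mar2} and
establishes pointwise bounds for $u_k|\nabla^ju_k|$, $1\le j\le 2m-1$. It then follows the
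spherical means of $u_k$ through the necks, identifies secondary bubbles by means of the
classification in \cite{mar1}, and iterates over the scales of each cluster of concentration
points.

None of these results or steps is used here. We first discard the points at which the maximal
function of the right-hand side of \eqref{eq} is much larger than the right-hand side itself.
By the maximal inequality they carry no energy in the limit, and this remark takes the place of
the neck analysis. Around the highest remaining point we find a ball that carries a definite
amount $\alpha$ of the remaining energy. A Pohozaev identity gives $\alpha^2=\Lambda_1\alpha$ in
the limit. We remove the ball and repeat. The only facts we quote are the maximal inequality and
the linear theory recalled in the Appendix. The argument does not describe the shape of $u_k$ near
its peaks, for which we refer to \cite{mar2} and \cite{MS}.

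Several ingredients have precedents. Bounding the singular part of a potential by the maximal
function is Hedberg's device \cite{hed}, and the lower bound on the mass in Lemma \ref{lemY} is a
relative of that of Brezis and Merle \cite{BM}. For the equation $(-\Delta)^mu=\lambda e^{2mu}$
it is standard to compute the concentrating mass from a Pohozaev identity; see Robert and Wei
\cite{RW} and Martinazzi and Petrache \cite{MP}. We derive the identity by symmetrizing the Green
kernel, as Ohtsuka and Suzuki \cite{OS} did in dimension two. Lemma \ref{lemsep} rests on the same
mechanism as the logarithmic decay estimates in \cite[Lemma 2.1]{str} and \cite[Lemma 4]{MS}.
Finally, for radial solutions of $n$-Laplace equations of critical growth, Jiang, Xue and Zhu
\cite{JXZ} also obtain the energy of a bubble from an algebraic equation, using ODE methods.

Section \ref{secproof} contains the proof of Theorem \ref{main}, and two estimates for the Green
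function are derived in the Appendix. Constants called $C$ depend only on $m$, $\Omega$ and
$\Lambda$, and need not be the same at different occurrences.

\section{Proof of Theorem \ref{main}}\label{secproof}

From now on we suppress the index $k$ and write $u=u_k$, $\lambda=\lambda_k$. The points, radii
and sets introduced below also depend on $k$. Limits and the symbol $o(\cdot)$ refer to
$k\to\infty$, and all assertions are meant for sufficiently large $k$.

\subsection{Strategy of the proof}

Extend $u$ by zero outside $\Omega$ and set
$$f:=\lambda ue^{mu^2},\qquad E(A):=\int_A uf\,dy,\qquad \sigma(x,r):=\int_{B_r(x)}f\,dy.$$
Then $E(\Omega)\to\Lambda$, so $E(\Omega)\le 2\Lambda$. For every $T>0$ we have
$\|f\|_{L^1}\le\lambda|\Omega|Te^{mT^2}+2\Lambda/T$, whence
\begin{equation}\label{fsmall}
\|f\|_{L^1}\to 0.
\end{equation}
To each height $t\ge 0$ we attach a radius $\rho(t)$, decreasing in $t$, by requiring
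\begin{equation}\label{rho}
\lambda\rho(t)^{2m}e^{mt^2}=1,\qquad\text{so that}\qquad
\log\frac{\rho(s)}{\rho(t)}=\frac{t^2-s^2}{2}.
\end{equation}
We shall look for concentration only in the set
$$Y:=\Big\{x\in\Omega;\ \sigma(x,r)\le\Big(\frac{r}{\rho(u(x)+2)}\Big)^{2m}
\text{ for all }r>0\Big\},$$
which is relatively closed in $\Omega$. No energy is lost by doing so.

\begin{lemma}\label{lemmax}
We have $E(\Omega\setminus Y)\to 0$.
\end{lemma}

\begin{proof}
Let $Mf(x):=\sup_{r>0}r^{-2m}\sigma(x,r)$. The maximal inequality \cite[Chapter I]{ste} states
that $|\{Mf>a\}|\le C\|f\|_{L^1}/a$ for all $a>0$. For an integer $j\ge 0$, on the set
$\{x\in\Omega\setminus Y;\ j\le u(x)<j+1\}$ we have
$$Mf>\lambda e^{m(j+2)^2}\qquad\text{and}\qquad uf\le\lambda(j+1)^2e^{m(j+1)^2}.$$
Hence $E(\Omega\setminus Y)\le C\|f\|_{L^1}\sum_{j\ge0}(j+1)^2e^{-m(2j+3)}$, which tends to zero
by \eqref{fsmall}.
\end{proof}

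We now remove balls from $Y$ one at a time. Given points $x_i\in\Omega$ and heights $t_i$,
$1\le i\le\ell$, put
$$\mu_i:=u(x_i),\qquad L_i:=\mu_i^{1/3^i},\qquad r_i:=\rho(t_i),\qquad R_i:=\rho(t_i-L_i),$$
$$D_i:=B_{r_i}(x_i),\qquad D_i^*:=B_{R_i}(x_i),\qquad W_0:=Y,\qquad
W_i:=W_{i-1}\setminus D_i^*.$$
Let $(H_\ell)$ be the statement that $x_i$ and $t_i$ can be chosen so that, for $1\le i\le\ell$,
\begin{itemize}
\item[$(H_{\ell,1})$] $\mu_i=\max_{W_{i-1}}u\to\infty$ and $t_i/\mu_i\to 1$,
\item[$(H_{\ell,2})$] $E(D_i^*\setminus D_i)\to 0$,
\item[$(H_{\ell,3})$] $\mu_i\,\sigma(x_i,r_i)\to\Lambda_1$,
\item[$(H_{\ell,4})$] $E(W_{i-1}\cap D_i^*)\to\Lambda_1$.
\end{itemize}
The statement $(H_0)$ is vacuously true. If $(H_\ell)$ holds, then Lemma \ref{lemmax} and
$(H_{\ell,4})$ give
\begin{equation}\label{rest}
E(W_\ell)\to\Lambda-\ell\Lambda_1,
\end{equation}
and in particular $\ell\Lambda_1\le\Lambda$. So there is a largest integer $I^*\ge 0$ for which
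$(H_{I^*})$ is true. In Section \ref{secstep} we show that
\begin{equation}\label{step}
(H_\ell)\ \text{ and }\ \ell\Lambda_1<\Lambda\quad\Longrightarrow\quad(H_{\ell+1}).
\end{equation}
It follows that $\Lambda=I^*\Lambda_1$, and $I^*\ge 1$ because $\Lambda>0$. Thus Theorem
\ref{main} is reduced to \eqref{step}.

\subsection{Potential estimates}

Let $\gamma:=2/\Lambda_1$ and $d(x):=\dist(x,\de\Omega)$. For $x\in\Omega$ and $r\ge 0$ define
the truncated potential
$$U(x,r):=\gamma\int_\Omega\log\frac{\max\{d(x),r,|x-y|\}}{\max\{r,|x-y|\}}\,f(y)\,dy.$$
By Fubini's theorem,
\begin{equation}\label{fub}
U(x,r)=\gamma\int_r^{d(x)}\sigma(x,\tau)\frac{d\tau}{\tau}\ \text{ if }r\le d(x),\qquad
U(x,r)=0\ \text{ if }r\ge d(x).
\end{equation}
Thus $U$ is non-increasing in $r$, and $U(x,r)>0$ forces $r<d(x)$. The last remark will keep all
our balls inside $\Omega$.

\begin{lemma}\label{lemU}
For all $x,x'\in\Omega$ with $|x-x'|\le r$ and all $t\ge 0$ we have
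\begin{gather}
|u(x)-U(x,0)|\le 1,\qquad |U(x,r)-U(x',r)|\le 1,\label{U1}\\
u(x')\ge U(x,r)-2,\label{U2}\\
U(x,\rho(t))\le t+C.\label{U3}
\end{gather}
\end{lemma}

\begin{proof}
Green's formula \eqref{rep} and estimate \eqref{G2} of the Appendix give
$|u(x)-U(x,0)|\le C\|f\|_{L^1}$. When $x$ is replaced by $x'$, each of the two maxima in the
definition of $U$ changes by a factor of at most $2$, so also
$|U(x,r)-U(x',r)|\le C\|f\|_{L^1}$. Now \eqref{U1} follows from \eqref{fsmall}. It implies
\eqref{U2}, because $U(x',0)\ge U(x',r)$.

Suppose that $U(x,\rho(t))=t+2+a$ with $a>0$. Then $B_{\rho(t)}(x)\subset\Omega$, and $u\ge t+a$
on this ball by \eqref{U2}. Therefore
$$2\Lambda\ge E(B_{\rho(t)}(x))\ge|B_1|\,\rho(t)^{2m}\lambda a^2e^{mt^2}=|B_1|\,a^2,$$
which proves \eqref{U3}.
\end{proof}

At points of $Y$ there are lower bounds as well.

\begin{lemma}\label{lemY}
Let $x\in Y$, $\mu:=u(x)$ and $0\le t\le\mu-1$. Then
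$$\mu\,\sigma(x,\rho(t))\ge\frac{1}{6\gamma}-\frac{C}{\mu-t}
\qquad\text{and}\qquad U(x,\rho(t))\ge\mu-C(\mu-t).$$
\end{lemma}

\begin{proof}
Let $r_0:=\rho(\mu+2)$. From \eqref{fub}, \eqref{U1} and the definition of $Y$ we get
\begin{equation}\label{start}
U(x,r_0)\ge\mu-1-\gamma\int_0^{r_0}\Big(\frac{\tau}{r_0}\Big)^{2m}\frac{d\tau}{\tau}\ge\mu-C,
\end{equation}
while \eqref{rho} gives
\begin{equation}\label{length}
\log\frac{\rho(t)}{r_0}=\frac{(\mu+2-t)(\mu+2+t)}{2}\le 6\mu(\mu-t).
\end{equation}
Together with \eqref{U3} and \eqref{fub} these yield
$$\mu-t-C\le U(x,r_0)-U(x,\rho(t))\le 6\gamma\mu(\mu-t)\,\sigma(x,\rho(t)),$$
which is the first claim.

Next let $V(r):=\max\{U(x,r)-2,0\}$. By \eqref{U2} we have $u\ge V(r)$ on $B_r(x)$, so that
$$-r\,(V^2)'(r)=2\gamma V(r)\,\sigma(x,r)\le 2\gamma E(\Omega)\le C.$$
Integrating from $r_0$ to $\rho(t)$ and using \eqref{start} and \eqref{length}, we obtain
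$\mu^2-V(\rho(t))^2\le C\mu(\mu-t)$. Division by $\mu+V(\rho(t))\ge\mu$ gives
$\mu-V(\rho(t))\le C(\mu-t)$. The second claim follows, since $U(x,\cdot)\ge V$.
\end{proof}

\subsection{The inductive step}\label{secstep}

Assume $(H_\ell)$ for some $\ell\ge 0$ with $\ell\Lambda_1<\Lambda$, and write $W:=W_\ell$. By
\eqref{rest}, $E(W)$ has a positive limit. The set $W$ is relatively closed in $\Omega$ and $u$
vanishes on $\de\Omega$, so there is $x\in W$ with
$$\mu:=u(x)=\max_W u.$$
Since $E(W)\le\lambda|\Omega|\mu^2e^{m\mu^2}$ and $\lambda\to0$, we have $\mu\to\infty$. Let
$L:=\mu^{1/3^{\ell+1}}$. As $\mu\le\mu_i$ by $(H_{\ell,1})$,
\begin{equation}\label{L}
L\to\infty,\qquad L^3\le\mu,\qquad L^3\le L_i\quad\text{for }1\le i\le\ell.
\end{equation}

The annuli $B_{\rho(\mu-(j+1)L)}(x)\setminus B_{\rho(\mu-jL)}(x)$, for integers $1\le j\le L$,
are disjoint. We fix $j$ so that the corresponding annulus has energy at most $2\Lambda/(L-1)$,
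and set
$$t:=\mu-jL,\quad s:=t-L,\quad r:=\rho(t),\quad R:=\rho(s),\quad D:=B_r(x),\quad D^*:=B_R(x).$$
Then
\begin{equation}\label{choice}
E(D^*\setminus D)\to 0,\qquad L\le\mu-t\le\mu-s\le 2L^2=o(\mu),
\end{equation}
and by \eqref{rho}
\begin{equation}\label{ratio}
R/r=e^{L(t+s)/2}\ge e^\mu.
\end{equation}
Lemma \ref{lemY} gives
\begin{equation}\label{UR}
U(x,R)\ge\mu-CL^2=(1-o(1))\mu.
\end{equation}
Hence $D^*\subset\Omega$, and \eqref{U2} implies
\begin{equation}\label{flat}
\inf_{D^*}u\ge(1-o(1))\mu\ge\mu/2.
\end{equation}
Let $\alpha:=\mu\,\sigma(x,r)$. The first inequality of Lemma \ref{lemY}, \eqref{choice} and
\eqref{flat} show that
\begin{equation}\label{mass}
\frac1C\le\alpha\le\mu\int_{D^*}f\,dy\le C,\qquad \mu\int_{D^*\setminus D}f\,dy\to 0.
\end{equation}
The limit of $\alpha$ will be read off from the following Pohozaev identity, whose proof is given
in Section \ref{secpoho}.

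\begin{prop}\label{poho}
We have $\displaystyle\ \mu^2\int_D\frac fu\,dy=\frac{\alpha^2}{\Lambda_1}+o(1)$.
\end{prop}

To use it we must know that the sets already discarded do not contribute to $\alpha$. The reason
is that $D$ can meet an earlier ball $D_i$ only if $\mu_i$ is much larger than $\mu$.

\begin{lemma}\label{lemsep}
We have $\displaystyle\ \mu\int_{D\setminus W}f\,dy\to 0$.
\end{lemma}

\begin{proof}
The set $D\setminus W$ is covered by $\Omega\setminus Y$, the annuli $D_i^*\setminus D_i$ and the
balls $D_i$, $1\le i\le\ell$. On $D$ we have $\mu f\le 2uf$ by \eqref{flat}. In view of Lemma
\ref{lemmax} and $(H_{\ell,2})$, we therefore only have to show that
$\mu\int_{D\cap D_i}f\,dy\to 0$ for each $i$. By $(H_{\ell,3})$ this quantity is at most
$C\mu/\mu_i$. So it suffices to prove that $\mu/\mu_i\to 0$ along any subsequence for which
$D\cap D_i\ne\emptyset$.

We have $r\le R/2$ by \eqref{ratio}, and likewise $r_i\le R_i/2$. Since $x\notin D_i^*$, along
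such a subsequence
$$R_i\le|x-x_i|<r+r_i\le\frac{R+R_i}{2}.$$
Thus $R_i<R$ and $|x-x_i|<R$. The first inequality means that $t_i-s>L_i$, so $t_i-s>L^3$ by
\eqref{L}. The second, together with \eqref{U1} and \eqref{UR}, gives
$U(x_i,R)\ge s-CL^2>0$, and in particular $R<d(x_i)$. Using in turn \eqref{U3}, \eqref{fub},
$(H_{\ell,3})$ with \eqref{rho}, and $t_i/\mu_i\to1$, we find
\begin{equation*}
\begin{split}
t_i-s+CL^2&\ge U(x_i,r_i)-U(x_i,R)\ge\gamma\,\sigma(x_i,r_i)\log\frac{R}{r_i}\\
&=\frac{2+o(1)}{\mu_i}\cdot\frac{t_i^2-s^2}{2}=(t_i-s)\Big(1+\frac{s}{\mu_i}+o(1)\Big).
\end{split}
\end{equation*}
Dividing by $t_i-s>L^3$ we obtain $s/\mu_i\le C/L+o(1)\to 0$. Since $s/\mu\to 1$, this proves
that $\mu/\mu_i\to0$.
\end{proof}

By \eqref{flat} and the definition of $\mu$, we have $u/\mu\to 1$ uniformly on $D\cap W$. On
$D\setminus W$ we have $\mu^2f/u\le 2\mu f$. Hence Lemma \ref{lemsep} and \eqref{mass} give
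$$E(D\cap W)=\alpha+o(1),\qquad \mu^2\int_D\frac fu\,dy=\alpha+o(1).$$
Proposition \ref{poho} now reads $\alpha^2=\Lambda_1\alpha+o(1)$. As $\alpha\ge 1/C$, we conclude
that
$$\mu\,\sigma(x,r)=\alpha\to\Lambda_1,\qquad E(W\cap D^*)=E(W\cap D)+o(1)\to\Lambda_1.$$
Together with \eqref{choice}, this shows that $(H_{\ell+1})$ holds with $x_{\ell+1}:=x$ and
$t_{\ell+1}:=t$. So \eqref{step}, and with it Theorem \ref{main}, follows once Proposition
\ref{poho} is proved.

\subsection{Proof of Proposition \ref{poho}}\label{secpoho}

Fix $\chi\in C_0^\infty(B_2(0))$ with $\chi=1$ on $B_1(0)$ and let
$$X(z):=\chi\Big(\frac{z-x}{r}\Big)(z-x),\qquad J:=-\int_{D^*}f\,X\cdot\nabla u\,dz.$$
Then $|X|\le Cr$, $|\nabla X|\le C$, and by \eqref{ratio} the support of $X$ lies in
$B_{R/2}(x)$. We compute $J$ in two ways.

First, $f/u=\lambda e^{mu^2}$, so $f\nabla u=\frac1{2m}\nabla(f/u)$. We integrate by parts and
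note that $\diver X=2m$ on $D$. Estimating the integral over $D^*\setminus D$ by \eqref{flat} and
\eqref{mass}, we get
\begin{equation}\label{J1}
J=\frac{1}{2m}\int_{D^*}\frac fu\,\diver X\,dz=\int_D\frac fu\,dz+o(\mu^{-2}).
\end{equation}

Second, we differentiate Green's formula \eqref{rep} at $z\in B_{R/2}(x)$. Since
$D^*\subset\Omega$, we have $d(z)\ge R/2$. Using \eqref{G1} for $y\in D^*$ and \eqref{G0} for
$y\in\Omega\setminus D^*$, we obtain
$$\Big|\nabla u(z)+\gamma\int_{D^*}\frac{z-y}{|z-y|^2}f(y)\,dy\Big|\le\frac{C\|f\|_{L^1}}{R}.$$
This error changes $J$ by at most $C\|f\|_{L^1}^2\,r/R\le Ce^{-\mu}$. Symmetrizing the main term
in $z$ and $y$, we arrive at
$$J=\frac\gamma2\int_{D^*}\int_{D^*}\frac{(X(z)-X(y))\cdot(z-y)}{|z-y|^2}f(y)f(z)\,dy\,dz
+o(\mu^{-2}).$$
The quotient is bounded in absolute value by $C$ and equals $1$ on $D\times D$. By \eqref{mass}
the remaining pairs $(y,z)$ contribute at most
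$C\int_{D^*}f\,dy\int_{D^*\setminus D}f\,dy=o(\mu^{-2})$. Since $\gamma/2=1/\Lambda_1$, it
follows that
\begin{equation}\label{J2}
J=\frac{\sigma(x,r)^2}{\Lambda_1}+o(\mu^{-2}).
\end{equation}
Comparing \eqref{J1} with \eqref{J2} and multiplying by $\mu^2$ gives the proposition.
\hfill$\square$

\appendix

\section*{Appendix}

Let $G$ be the Green function of $(-\Delta)^m$ on $\Omega$ for the boundary conditions
\eqref{bc}, so that
\begin{equation}\label{rep}
u(x)=\int_\Omega G(x,y)f(y)\,dy.
\end{equation}
It is symmetric, and $G(\cdot,y)$ is smooth on $\overline\Omega\setminus\{y\}$ and vanishes on
$\de\Omega$. Its sign plays no role. We quote three facts from linear theory.
\begin{itemize}
\item[(i)] With $\gamma=2/\Lambda_1$, the function $\gamma\log\frac1{|x|}$ is a fundamental
solution of $(-\Delta)^m$ in $\R{2m}$; see for instance \cite{mar1}.
\item[(ii)] If $\Delta^mh=0$ in $B_r(x)\subset\R{2m}$, then
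$|h(x)|\le Cr^{-2m}\int_{B_r(x)}|h|\,dz$; see for instance \cite[Proposition 4]{mar1}.
\item[(iii)] For all $x\ne y$ in $\Omega$,
\begin{equation}\label{G0}
|\nabla_xG(x,y)|\le\frac{C}{|x-y|}.
\end{equation}
This bound goes back to Krasovski\u{\i} \cite{kra}; see Dall'Acqua and Sweers \cite{DAS}. It is
used in the same form in \cite{MP}.
\end{itemize}

\begin{lemma}\label{lemG}
For all $x\ne y$ in $\Omega$ we have
\begin{gather}
\Big|\nabla_xG(x,y)+\gamma\frac{x-y}{|x-y|^2}\Big|\le\frac{C}{d(x)},\label{G1}\\
\Big|G(x,y)-\gamma\log\frac{\max\{d(x),|x-y|\}}{|x-y|}\Big|\le C.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
By (i), the function $G(\cdot,y)+\gamma\log|\cdot-y|$ extends to a smooth polyharmonic function
on $\Omega$. Its gradient $h$ is polyharmonic too, and $|h(z)|\le C/|z-y|$ by \eqref{G0}. Since
$\int_{B_r(x)}|z-y|^{-1}dz\le Cr^{2m-1}$, applying (ii) with $r=d(x)$ gives \eqref{G1}.

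Exchanging $x$ and $y$ leaves $G$ unchanged and alters the logarithm in \eqref{G2} by at most
$\log 2$. It is therefore enough to assume $d(x)\le d(y)$ and to bound $\Gamma(x)$, where
$$\Gamma(z):=G(z,y)-\gamma\log\frac{\max\{d(y),|z-y|\}}{|z-y|}.$$
The function $\Gamma$ extends continuously to $\overline\Omega$, vanishes on $\de\Omega$, and is
smooth off the sphere $\de B_{d(y)}(y)$. Moreover $|\nabla\Gamma(z)|\le C/d(y)$, by \eqref{G1} if
$|z-y|<d(y)/2$ and by \eqref{G0} otherwise. Integrating along the segment from $x$ to a nearest
point of $\de\Omega$ gives $|\Gamma(x)|\le Cd(x)/d(y)\le C$.
\end{proof}

\end{document}
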